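\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\kecss}{\ensuremath{k\text{-}\mathsf{ECSS}}}
\newcommand{\lpopt}{\mathsf{LP}^*_k}

\title{Additive Guarantees for \boldmath $k$-Edge-Connectivity without Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Swamy proved that a fractional solution to the \emph{$k$-edge connected spanning
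subgraph} problem can be rounded in polynomial time, at no extra cost, to a subgraph that is
$(k-2)$-edge connected if $k$ is even and $(k-3)$-edge connected if $k$ is odd. We give a short,
self-contained proof of this theorem.

The known proofs uncross pairs of tight cuts by a case analysis, extract a laminar basis by an
exchange argument, and solve their LPs by enumerating near-minimum cuts. Our proof needs none of
these steps. After a small weight is placed on every pair of nodes, one chain of inequalities
shows that tight cuts cannot cross at all. The same chain applies to a slightly stronger LP,
which can be separated by maximum flows.
\end{abstract}

\section{Introduction}\label{intro}
An instance of the \emph{$k$-edge connected spanning subgraph} problem (\kecss) consists of an
undirected graph $G=(V,E)$, possibly with parallel edges, costs $c\in\R_+^E$, and an integer
$k\geq 1$. The task is to choose a cheapest set $H\subseteq E$ that has at least $k$ edges in
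every cut. The standard relaxation is
\begin{equation}
\min\ \sum_{e\in E}c_ex_e\qquad\text{s.t.}\qquad
x\bigl(\delta(S)\bigr)\geq k\quad\forall\,\es\neq S\subsetneq V,\qquad x\in[0,1]^E.
\tag{$k$-LP}\label{klp}
\end{equation}
We assume that it is feasible, and write $\lpopt$ for its optimal value.

The problem is APX-hard for every $k\geq 2$~\cite{Pri10}. Hershkowitz, Klein and
Zenklusen~\cite{HKZ24} discovered that cost $\lpopt$ is nevertheless attainable if one settles for
connectivity $k-10$. Nutov and Cohen~\cite{NC25} lowered the loss to $4$, and Kumar and
Swamy~\cite{KS25} lowered it to $2$ for even $k$ and $3$ for odd $k$. Nutov~\cite{Nut25} later
reached the bounds of~\cite{KS25} independently, by a shorter argument, which is the simplest
earlier proof that we know of.

\subsection{Our results}\label{results}
We give a simpler proof of the main theorem of~\cite{KS25}.

\begin{theorem}[Kumar and Swamy; proved in Section~\ref{kecss}]\label{main}
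One can compute in polynomial time a set $H\subseteq E$ with $c(H)\leq\lpopt$ such that $(V,H)$ is
$(k-2)$-edge connected if $k$ is even, and $(k-3)$-edge connected if $k$ is odd.
\end{theorem}

The only outside tools are maximum flows and textbook linear programming. Changing two thresholds
in the proof gives the other tradeoff for general costs from~\cite{KS25,Nut25}.

\begin{theorem}[Kumar and Swamy; proved in Section~\ref{bicriteria}]\label{second}
For every $k$, one can compute in polynomial time a set $H\subseteq E$ with
$c(H)\leq 1.5\cdot\lpopt$ such that $(V,H)$ is $(k-1)$-edge connected.
\end{theorem}

\subsection{Technical contributions and overview}\label{overview}
The algorithm of~\cite{KS25,Nut25} repeatedly solves an LP, fixes the integral variables, and drops
the constraint of every cut that contains $k-2$ chosen edges. Jain's counting
argument~\cite{Jai01} supplies the next integral variable, provided that the extreme point is
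determined by a laminar family of tight cuts. The difficulty is to find this family once
constraints have been dropped. Both papers then do the following.
\begin{enumerate}
\item[(i)] Given two crossing tight cuts, they distinguish cases according to which of the four
corners have been dropped. In each case that can occur, they show that certain corners are tight
and that certain edge sets are empty, and they derive a linear identity among cut vectors. One of
these identities is nonstandard.
\item[(ii)] They feed the identities into an exchange argument on crossing numbers, which shows
that a maximal laminar family spans all tight cuts.
\item[(iii)] To solve the LP, they invoke the theorems that $2$-approximate minimum cuts are
polynomially many and can be listed efficiently~\cite{Kar00,NNI97}.
\end{enumerate}

We avoid (i) by considering weights that are positive on \emph{every} pair of nodes. The
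submodular inequalities are then strict, so two crossing cuts of weight $k$ have two adjacent
corners of weight less than $k$. A parity computation rules this out (Lemma~\ref{nocross}). Thus
there is nothing to uncross, and we need no identities among cut vectors.

We avoid (ii) by perturbing the given extreme point to such a weighting, while keeping a basis of
its tight constraints tight. That basis is automatically laminar (Lemma~\ref{laminar}). The
perturbation occurs only in the analysis.

We avoid (iii) by dropping fewer constraints. We keep a cut as long as each of its sides
\emph{contains} a set with fewer than $k-2$ chosen edges on its boundary. The LP then simply asks
for a flow of value $k$ between every two minimal sets of this kind (Lemma~\ref{solve}).

\subsection{Other related work}\label{related}
Several ingredients are borrowed. The outer loop is that of~\cite{KS25,Nut25}, and goes back to
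iterative rounding and relaxation~\cite{Jai01,SL15}. The parity computation that ends
Lemma~\ref{nocross} is the one by which Nutov~\cite{Nut25} finds $k/2$ chosen edges between adjacent
dropped corners; parity plays the corresponding role in~\cite{KS25}. The proof of
Lemma~\ref{integral} is Jain's token count~\cite{Jai01}, written as a single sum. Our perturbation
uses the function $|S|\,|V-S|$, the classical potential for uncrossing dual solutions in the style
of Edmonds and Giles~\cite{EG77}. Ahadi et al.~\cite[Appendix~C]{AAAT26} perturb covering
constraints by this function to compute laminar dual solutions for uncrossable families. Minimal
deficient sets, and their disjointness, are familiar from primal-dual network
design~\cite{WGMV95}.

Kumar and Swamy also treat unit costs, multi-subgraphs, degree bounds, and uncrossing for more
general requirement functions; we do not revisit those results. Fu, Klein and Koh~\cite{FKK26}
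recently achieved connectivity $k-1$ at cost $\lpopt$ for $k=3$, and list the case of general $k$
as open.

\section{Preliminaries and notation}\label{prelim}
For $F\subseteq E$ and $S\subseteq V$, let $\delta_F(S)$ be the set of edges of $F$ with exactly one
end in $S$, and let $\chi_S\in\R^F$ be its incidence vector. Two sets $A,B\subseteq V$ \emph{cross}
if their four \emph{corners} $A\cap B$, $A-B$, $B-A$ and $V-(A\cup B)$ are nonempty. A family is
\emph{laminar} if any two of its members are disjoint or nested. Note that if all members avoid a
common node and no two cross, then the family is laminar.

Let $w$ assign weights to the unordered pairs of distinct nodes. For disjoint $P,Q\subseteq V$, let
$d_w(P,Q)$ be the total weight of the pairs with one node in each, and put $d_w(S)=d_w(S,V-S)$. We
write $d_H$ when the weight of a pair is the number of edges of $H\subseteq E$ joining it. Comparing
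the contribution of each pair to the two sides gives, for disjoint $P,Q$ and arbitrary $A,B$,
\begin{align}
d_w(P)+d_w(Q)&=d_w(P\cup Q)+2d_w(P,Q),\label{split}\\
d_w(A)+d_w(B)&=d_w(A\cap B)+d_w\bigl(V-(A\cup B)\bigr)+2d_w(A-B,\,B-A),\label{sub}\\
d_w(A)+d_w(B)&=d_w(A-B)+d_w(B-A)+2d_w\bigl(A\cap B,\,V-(A\cup B)\bigr).\label{posi}
\end{align}

We use three standard facts about linear programs~\cite{GLS88}. At an extreme point of a polyhedron
in $\R^m$, the tight constraints have rank $m$. A nonempty polyhedron in $\R^m$ whose constraint
matrix has rank $m$ has an extreme point. An optimal extreme point of a nonempty rational polytope
can be found in polynomial time, given a polynomial-time separation oracle and constraints of
polynomial encoding length.

\section{Algorithm for \boldmath\kecss}\label{kecss}
Let $k$ be even; odd $k$ is reduced to this case in the proof of Theorem~\ref{main}. The algorithm
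maintains disjoint sets $H$ of chosen edges and $F$ of undecided edges.

\begin{definition}\label{active}
A set $\es\neq C\subsetneq V$ is \emph{deficient} if $d_H(C)\leq k-3$. A set $S\subseteq V$ is
\emph{active} if both $S$ and $V-S$ contain a deficient set.
\end{definition}

Both notions are invariant under complementation, so every deficient set is active. Adding edges
to $H$ creates no new deficient or active sets. Our aim is to have no deficient set left. The
residual LP is
\begin{equation}
\min\ \sum_{e\in F}c_ex_e\qquad\text{s.t.}\qquad
d_H(S)+x\bigl(\delta_F(S)\bigr)\geq k\quad\forall\text{ active }S,\qquad x\in[0,1]^F.
\tag{ResLP}\label{res}
\end{equation}
An active set is \emph{tight} for $x$ if its constraint holds with equality.

\begin{algorithm}[ht]
\caption{Rounding for \kecss\ with $k$ even}\label{alg}
$H\gets\es$, $F\gets E$\;
\While{$F\neq\es$}{
Compute an optimal extreme point $x$ of \eqref{res}.\;
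Move the edges with $x_e=1$ from $F$ to $H$, and delete those with $x_e=0$ from $F$.\;
}
\Return $H$\;
\end{algorithm}

\paragraph{Analysis.}
We first check that an iteration can be carried out efficiently.

\begin{lemma}\label{solve}
The constraints of \eqref{res} can be separated in polynomial time.
\end{lemma}

\begin{proof}
Call an inclusion-minimal deficient set a \emph{core}. If distinct cores $C,C'$ intersected, then
$C-C'$ and $C'-C$ would be nonempty and not deficient, and \eqref{posi} would give
$2(k-3)\geq 2(k-2)$. So the cores are pairwise disjoint.

They can be listed greedily. A set $X\subsetneq V$ contains a deficient set if and only if some
$v\in X$ is separated from $V-X$ by a cut of at most $k-3$ edges of $H$, which we test by maximum
flows. Deleting nodes from $X$ for as long as this property survives leaves a core. For the first
core, start from a side of a minimum cut of $(V,H)$. For each later one, start from the set of
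nodes outside the cores already found. Stop when the starting set fails the test.

A set is active exactly when it contains one core and is disjoint from another. So, after checking
that $x\in[0,1]^F$, it suffices to compute a minimum cut between every two cores, with capacity $1$
on $H$ and capacities $x$ on $F$, and compare its value with $k$.
\end{proof}

The next lemma takes the place of uncrossing.

\begin{lemma}[\textbf{Tight sets do not cross}]\label{nocross}
Let $w$ satisfy $w_{uv}>d_H(\{u\},\{v\})$ for all distinct $u,v\in V$, and $d_w(S)\geq k$ for all
active $S$. Then no two active sets $A,B$ with $d_w(A)=d_w(B)=k$ cross.
\end{lemma}

\begin{proof}
Suppose that $A$ and $B$ cross. Every pair has positive weight, so the last terms of \eqref{sub}
and \eqref{posi} are positive. Hence there are corners
\[
P\in\{A\cap B,\ V-(A\cup B)\}\quad\text{and}\quad Q\in\{A-B,\ B-A\}
\qquad\text{with}\qquad d_w(P),\,d_w(Q)<k.
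\]
Their union $S$ is one of $A$, $B$, $V-A$, $V-B$, so $S$ is active and $d_w(S)=k$.

Neither $P$ nor $Q$ is active. Their complements contain $V-S$, and hence a deficient set, so
neither $P$ nor $Q$ contains a deficient set. But $S$ contains a deficient set $C$. Therefore
$C\cap P$ and $C\cap Q$ are nonempty and not deficient. Using \eqref{split} for $d_w$ and then for
$d_H$,
\begin{equation}\label{chain}
\begin{split}
k>d_w(P)+d_w(Q)-d_w(S)=2d_w(P,Q)&\geq 2d_H(C\cap P,\,C\cap Q)\\
&=d_H(C\cap P)+d_H(C\cap Q)-d_H(C)\\
&\geq 2(k-2)-(k-3)=k-1.
\end{split}
\end{equation}
So the even integer $2d_H(C\cap P,\,C\cap Q)$ equals $k-1$, which is odd, a contradiction.
\end{proof}

\begin{lemma}\label{laminar}
Let $x$ be an extreme point of \eqref{res} with $0<x_e<1$ for all $e\in F$. There is a laminar
family $\Lc$ of $|F|$ tight sets whose vectors $\chi_S$ are linearly independent.
\end{lemma}

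\begin{proof}
Fix a node $r$, and let $\T$ be the family of tight sets that avoid $r$. Complementary sets give
the same constraint and no bound on a variable is tight, so the vectors $\chi_S$, $S\in\T$, span
$\R^F$. Thus the polyhedron
\[
\bigl\{z\in\R^F:\ z\bigl(\delta_F(S)\bigr)+|S|\,|V-S|\geq 0\quad\forall S\in\T\bigr\},
\]
which contains $0$, has an extreme point $z$. Let $\Lc\subseteq\T$ index $|F|$ linearly independent
constraints that hold with equality at $z$. We show that $\Lc$ is laminar.

Give each edge of $H$ weight $1$ and each $e\in F$ weight $x_e+\ve z_e$, where $\ve>0$. Let $w_{uv}$
be $\ve$ plus the total weight of these edges between $u$ and $v$. Then
\[
d_w(S)=\Bigl[d_H(S)+x\bigl(\delta_F(S)\bigr)\Bigr]
+\ve\Bigl[z\bigl(\delta_F(S)\bigr)+|S|\,|V-S|\Bigr].
\]
If $S$ is tight, the first bracket is $k$ and the second is nonnegative; the second is $0$ if
$S\in\Lc$. If $S$ is active but not tight, the first bracket exceeds $k$. So for small enough
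$\ve$ we have $d_w(S)\geq k$ for all active $S$, with equality on $\Lc$. For small $\ve$ we also
have $x_e+\ve z_e>0$ on $F$, so $w_{uv}>d_H(\{u\},\{v\})$. By Lemma~\ref{nocross}, no two members of
$\Lc$ cross. As they all avoid $r$, the family is laminar.
\end{proof}

Counting edge ends now shows that every iteration makes progress.

\begin{lemma}\label{integral}
If $F\neq\es$, then every extreme point $x$ of \eqref{res} has $x_e\in\{0,1\}$ for some $e\in F$.
\end{lemma}

We deduce the theorem first, and then give the count.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k$ be even. We claim that, throughout Algorithm~\ref{alg}, \eqref{res} has a feasible
solution $x$ with $c(H)+\sum_{e\in F}c_ex_e\leq\lpopt$. Initially an optimal solution of
\eqref{klp} will do. If the claim holds before an iteration, then it holds for the optimal $x$
computed there. Updating $H$ and $F$, and restricting $x$ to the new $F$, changes neither this
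total cost nor any of the values $d_H(S)+x(\delta_F(S))$, and no set becomes active. So the claim
persists.

By Lemma~\ref{integral} there are at most $|E|$ iterations, and by Lemma~\ref{solve} each takes
polynomial time. At the end $F=\es$, so the claim says that $c(H)\leq\lpopt$ and that
$d_H(S)\geq k$ for every active $S$. Since a deficient set would be active, none exists. That is,
$(V,H)$ is $(k-2)$-edge connected.

For odd $k$, run the algorithm with $k-1$. The output is $(k-3)$-edge connected and costs at most
$\mathsf{LP}^*_{k-1}\leq\lpopt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{integral}]
Suppose that $0<x_e<1$ for all $e\in F$, and take $\Lc$ from Lemma~\ref{laminar}. The
\emph{children} of $S\in\Lc$ are the maximal members of $\Lc$ properly contained in $S$. Let $a_S$
be their number, and let $b_S$ count the ends of edges of $F$ that lie in $S$ but in no child of
$S$. We claim that $2a_S+b_S\geq 4$. This is clear if $a_S\geq 2$.
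\begin{itemize}
\item If $a_S=0$, take a deficient set $C\subseteq S$. It is active, so $x(\delta_F(C))\geq 3$. As
every $x_e<1$, we get $b_S\geq|\delta_F(C)|\geq 4$.
\item If $S$ has a single child $R$, then $\delta_F(S-R)$ is the symmetric difference of
$\delta_F(S)$ and $\delta_F(R)$. It is not empty, because $\chi_S\neq\chi_R$. It is not a single
edge $e$, because tightness would then make $x_e=|d_H(S)-d_H(R)|$ an integer. So $b_S\geq 2$.
\end{itemize}
Each set is a child of at most one set, and a maximal set is a child of none, so
$\sum_Sa_S\leq|\Lc|-1$. Each edge end is counted at most once, so $\sum_Sb_S\leq 2|F|=2|\Lc|$.
Summing the claim over $\Lc$ gives $4|\Lc|\leq 4|\Lc|-2$, a contradiction.
\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{nocross}--\ref{integral} remain valid if only the deficient sets are
declared active; take $C=S$ wherever a deficient subset of $S$ is chosen. So they also show that
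the original algorithm of~\cite{KS25,Nut25} makes progress. The larger family of
Definition~\ref{active} serves only to make separation elementary.
\end{remark}

\section{Connectivity \boldmath $k-1$ at cost $1.5\cdot\lpopt$}\label{bicriteria}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $k$ have either parity. Call $C$ deficient if $d_H(C)\leq k-2$, define active sets and
\eqref{res} accordingly, and let Algorithm~\ref{alg} move to $H$ every edge with $x_e\geq\frac23$.

Lemma~\ref{solve} holds with $k-2$ and $k-1$ in place of $k-3$ and $k-2$. The last line of
\eqref{chain} becomes $2(k-1)-(k-2)=k$, which is a contradiction without any appeal to parity. So
Lemmas~\ref{nocross} and~\ref{laminar} hold. If $0<x_e<\frac23$ for all $e\in F$, then a deficient
set $C$ has $x(\delta_F(C))\geq 2$, and so again $|\delta_F(C)|\geq 4$. The count in
Lemma~\ref{integral} therefore shows that every iteration removes an edge from $F$.

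An update does not decrease any value $d_H(S)+x(\delta_F(S))$, so \eqref{res} stays feasible. It
does not increase $c(H)+1.5\sum_{e\in F}c_ex_e$, which is initially at most $1.5\cdot\lpopt$. At
the end, as before, no set is deficient and $c(H)\leq 1.5\cdot\lpopt$.
\end{proof}

\end{document}
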